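# A boundary integral method for magnetic billiards that extends through the Landau levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a boundary integral equation for interior and exterior magnetic billiards in which the amplitudes of one Landau level are additional unknowns. It has no spurious solutions, real or complex, in a strip of universal width, and it contains no hypersingular operator. For the interior problem it stays regular at the Landau levels. In contrast, we show that the established combined operator has infinitely many spurious complex zeros next to every Landau level. The singular values of the new operator are comparable to the distances to the eigenvalues, with constants independent of field, level and shape. All interior eigenvalues in one Landau spacing then follow, to accuracy $\varepsilon$, from one polynomial eigenvalue problem of degree $O(\log(1/\varepsilon))$.

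## 1. Introduction

A magnetic billiard confines a charged particle to the inside or the outside of a planar domain in a homogeneous field. Its spectrum consists of edge states, which run along the boundary, and bulk states, whose energies crowd around the Landau levels. In the exterior the eigenvalues accumulate at these levels [3,4].

Hornberger and Smilansky [1,2] reduced this problem to the boundary. They found that the single and double layer equations both pick up eigenvalues of the complementary domain. They removed these by a linear combination of Burton–Miller type [5], which is hypersingular except for Dirichlet conditions. To our knowledge this is still the standard formulation.

The remedy works at real energies other than the Landau levels. Contour integral and polynomial eigensolvers, however, need an operator that is holomorphic around the real axis. Orel and Lozej [6] recently noted that the Landau poles obstruct such solvers. For contour integration they use a regularized combined operator with probe vectors generated by interior point sources. Changing the probes leaves the zeros of the operator in place, and we shall see that infinitely many of them are spurious.

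In the present paper we change the operator itself. The Landau amplitude of the wave function is kept as an unknown, and it is damped in the complementary domain, where a true eigenfunction vanishes. This moves all spurious solutions a fixed distance away from the real axis. The method covers Lipschitz domains with Dirichlet, Neumann or Robin conditions.

Several ingredients have field-free precedents. Spurious complex zeros are studied in [7,8]. Green functions modified to absorb in the complementary domain go back to Ursell and Jones [9]. Barnett and Greengard [10] avoid the poles of a periodic Green function by auxiliary unknowns. Cancelling singularities between two energies is Müller's device [11], and layer operators at complex energy serve as regularizers in [12]. Eigenvalue bounds from boundary residuals are due to Moler and Payne and were sharpened by Barnett, Hassell and Tacy [13]. The new elements here are the damping of an infinitely degenerate level, its reduction to boundary integrals, and the uniform estimates that result.

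### 1.1 Outline

Section 2 exhibits the complex zeros of the combined operator, derives the new equation and proves that it is free of them. Section 3 gives the kernels. Section 4 explains how the equation can be solved, and section 5 bounds its conditioning and accuracy. All results are analytical; no computations are reported.

### 1.2 Preliminaries

We measure positions in units of $b/2$, where $b$ is the magnetic length of [1], and energies $\nu$ in units of the Landau spacing. The free Hamiltonian is
$$H=-\nabla_A^2,\qquad \nabla_A=\nabla-iA,\qquad A=\tfrac14(-x_2,x_1).$$
Its Landau levels are $\nu_j=j+\frac12$, with projections $P_j$, and $G_\nu=(H-\nu)^{-1}$. Unmarked norms and scalar products are those of $L^2(\mathbb R^2)$.

Let $\mathcal D$ be a bounded Lipschitz domain with boundary $\Gamma$. The billiard $\Omega$ is either $\mathcal D$ or its exterior, and $\Omega'$ is the other of the two. We write $\chi$ for the indicator function of $\Omega'$. The normal $\mathbf n$ points into $\Omega'$. Functions on $\Omega$ are extended by zero.

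Call $\psi$ *regular* on $\Omega$ if $\psi$, $\nabla_A\psi$ and $H\psi$ are square integrable there. It then has Cauchy data
$$\mathsf C\psi=(\gamma\psi,\partial\psi)\in\mathcal C=H^{1/2}(\Gamma)\times H^{-1/2}(\Gamma),$$
where $\gamma$ is the trace and $\partial=\mathbf n\cdot\nabla_A$. Primes denote limits from $\Omega'$, with the same normal. Define a source on $\Gamma$ by
$$\langle T(f,g),\eta\rangle=\int_\Gamma\big(g\,\bar\eta-f\,\overline{\partial\eta}\big)\,ds,\qquad \eta\in\operatorname{dom}H .$$
If $w$ is regular on both sides, Green's formula reads
$$Hw=\{Hw\}+T(\mathsf Cw-\mathsf C'w),\tag{1}$$
where the braces mean that $H$ is applied on each side separately.

We use three standard facts [14].

- The potential $G_\nu Tc$ is regular on both sides, depends continuously on $c\in\mathcal C$, and has jump $c$.
- The operator $\mathsf CG_\nu:L^2\to\mathcal C$ is compact, because $\operatorname{dom}H\subset H^2_{\rm loc}$. By duality $G_\nu T:\mathcal C\to L^2$ is compact.
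- The operator $1_{\mathcal D}P_j$ is compact, since its kernel is square integrable.

The boundary condition is written as $\mathsf C\psi=Ju$ with a boundary function $u\in\mathcal U$:

- Dirichlet: $\mathcal U=H^{-1/2}(\Gamma)$ and $Ju=(0,u)$.
- Robin, including Neumann: $\mathcal U=H^{1/2}(\Gamma)$ and $Ju=(u,\beta u)$, with $\beta$ real and bounded.

This defines the self-adjoint operator $H_\Omega$. We denote the boundary function of $\psi\in\operatorname{dom}H_\Omega$ by $u_\psi$. By (1), the resolvent of $H_\Omega$ differs from $1_\Omega G_\nu1_\Omega$ by a compact operator. Hence its spectrum is discrete, except at the Landau levels in the exterior case. At non-real energies the inhomogeneous Dirichlet and Robin problems are uniquely solvable on either side, by the Lax–Milgram lemma.

## 2. Derivation of the boundary integral equation

### 2.1 Spurious solutions of the combined operator

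By (1), an eigenfunction at an energy off the Landau levels equals $G_\nu TJu$. This potential must vanish in $\Omega'$. The single and double layer equations of [1] require its trace or its normal derivative from that side to vanish. Up to normalization, the combined operator is
$$Q_{\rm c}(\nu)=(\partial'+i\alpha\gamma')\,G_\nu TJ,\qquad \alpha\in\mathbb R\setminus\{0\}.$$
In [1] its poles are cancelled by a factor $\cos\pi\nu$. At $\nu_n$ this leaves a multiple of $(\partial+i\alpha\gamma)P_nTJ$, which is compact and therefore not Fredholm. The defect also affects every neighbourhood of $\nu_n$.

**Proposition 1.** *Consider the interior problem with smooth $\Gamma$ and any of the above boundary conditions. For every $\alpha$ and $n$ there are infinitely many non-real energies, accumulating at $\nu_n$, at which $Q_{\rm c}$ has a null vector.*

The proof is given in appendix B. These energies are eigenvalues of the exterior problem with an impedance condition. (For complex potentials such accumulation is known from [15].) Thus no contour around a Landau level separates the true zeros from the spurious ones.

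### 2.2 The bordered operator

Fix a non-real auxiliary energy $\mu$, and put
$$\hat u=G_\mu TJu,\qquad Q_0u=\gamma'\hat u .$$
This is the single layer operator of [1] at the energy $\mu$.

*The map $Q_0:\mathcal U\to H^{1/2}(\Gamma)$ is an isomorphism.* If $Q_0u=0$, then $\hat u$ vanishes in $\Omega'$ by uniqueness for the Dirichlet problem. Hence $\mathsf C\hat u=Ju$, so $\hat u$ solves the billiard problem at a non-real energy, and $u=0$. For surjectivity, solve $(H-\mu)e=0$ in $\Omega'$ with the prescribed trace. Then solve the same equation in $\Omega$ with boundary data chosen so that $\mathsf Ce-\mathsf C'e=Ju$ for some $u$. By (1), $e=\hat u$.

For $F\in L^2(\mathbb R^2)$ and $\psi=(H_\Omega-\mu)^{-1}1_\Omega F$ we shall need the identities
$$\hat u_\psi=\psi-G_\mu1_\Omega F,\qquad Q_0u_\psi=\gamma'G_\mu T\,\mathsf C\,G_\mu F .\tag{2}$$
The first is (1). For the second, (1) gives $1_\Omega G_\mu F-\psi=G_\mu T(\mathsf CG_\mu F-Ju_\psi)$, and the left side vanishes in $\Omega'$.

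Now let $P$ be a finite sum of Landau projections, with range $\mathcal L$. The reduced Green function
$$R(\nu)=(1-P)G_\nu$$
is holomorphic at the levels contained in $P$. To a pair $X=(u,\varphi)\in\mathcal U\oplus\mathcal L$ we assign the wave function
$$w=R(\nu)TJu+\varphi .\tag{3}$$
Its jump across $\Gamma$ is $Ju$, so that $w-\hat u\in\operatorname{dom}H$. With a constant $\tau$, we define the *bordered operator* by $Q(\nu)X=(r,\ell)\in\mathcal U\oplus\mathcal L$, where
$$r=u-Q_0^{-1}\gamma'G_\mu T\,\mathsf C(w-\hat u),\tag{4}$$
$$\ell=(H-\nu)\varphi-PTJu+\tau P\chi w .\tag{5}$$

For $\tau=0$, the equation $\ell=0$ would merely restore the pole terms omitted from (3). The last term of (5) vanishes for an eigenfunction, but it damps any wave in $\Omega'$. Equation (4) is equivalent to $Q_0r=-\gamma'G_\mu T\mathsf C'w$, so it replaces the impedance condition by a nonlocal one.

We consider two choices of the parameters, each with a region $Z$ of energies.

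**(A)** One level: $P=P_n$, $\mu=\nu_n+\frac i2$, $\tau=-\frac i2$, and
$$Z=\{|\operatorname{Re}\nu-\nu_n|\le\tfrac12,\ \operatorname{Im}\nu\ge-\tfrac18\}.$$

**(B)** Several levels: $P=P_0+\dots+P_N$, $\tau=2\nu_{N+1}$, $\mu=i-\tau$, and
$$Z=\{\operatorname{Re}\nu<\nu_{N+1}\}.$$

The windows of (A) cover all nonnegative energies. Choice (B) needs more unknowns, but it reaches any prescribed bounded part of the complex plane.

### 2.3 Absence of spurious solutions

**Theorem 2.** *Take (A) or (B), and for the exterior problem omit the Landau levels from $Z$. Near $Z$, $Q(\nu)$ is a holomorphic family of Fredholm operators of index zero. For $\nu\in Z$:*

1. *$Q(\nu)$ is invertible if and only if $\nu$ is not an eigenvalue of $H_\Omega$.*
2. *The map $X\mapsto w$ is a bijection from $\ker Q(\nu)$ onto the eigenspace.*
3. *All poles of $Q(\nu)^{-1}$ are simple.*

The exception for the exterior problem concerns only its essential spectrum. The proof has three steps.

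*Step 1: reduction to a triangular system.* Put $\delta=\nu-\mu$ and $V=\delta-\tau P\chi$. Equations (3) and (5) give
$$(H-\nu)w=TJu+\ell-\tau P\chi w .\tag{6}$$
Consequently
$$w=\hat u+G_\mu F,\qquad F=\ell+Vw .\tag{7}$$
We split $F$ between the two domains and define
$$\psi=(H_\Omega-\mu)^{-1}1_\Omega F,\qquad v=G_\mu\chi F .$$
By (2) and (4),
$$r=u-u_\psi,\qquad w=\psi+v+\hat r .\tag{8}$$
Since $\chi\psi=0$, we have $F=\delta\psi+Vv+h$ with $h=\ell+V\hat r$. Restricting this identity to $\Omega'$ and to $\Omega$ yields
$$M(\nu)v=\chi h,\qquad (H_\Omega-\nu)\psi=1_\Omega(h+Vv),\tag{9}$$
where
$$M(\nu)=H-\mu1_\Omega-\nu\chi+\tau\chi P\chi\quad\text{on }\operatorname{dom}H.$$

Conversely, let $(r,\ell)$ be given and let $(\psi,v)$ solve (9). Define $u$ and $w$ by (8), and set $\varphi=Pw$ and $F=\ell+Vw$. Then (9) says that $(H-\mu)v=\chi F$ and $(H_\Omega-\mu)\psi=1_\Omega F$. With (1) this gives (6). Applying $1-P$ and $P$ to (6) recovers (3) and (5), and (4) follows from (2).

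The solutions of $Q(\nu)X=(r,\ell)$ therefore correspond one-to-one to those of (9).

*Step 2: $M(\nu)$ is invertible on $Z$.* Let $Mv=f$, and abbreviate $a=\|1_\Omega v\|$ and $a'=\|P\chi v\|$. Note that
$$\|Pv\|^2\le2(a^2+a'^2).$$
In case (B) this gives
$$\operatorname{Re}\langle Mv,v\rangle=\langle Hv,v\rangle+\tau(a^2+a'^2)-\operatorname{Re}\nu\,\|\chi v\|^2\ge\big(\nu_{N+1}-\max(\operatorname{Re}\nu,0)\big)\|v\|^2 .$$

In case (A),
$$-\operatorname{Im}\langle Mv,v\rangle=\tfrac12(a^2+a'^2)+\operatorname{Im}\nu\,\|\chi v\|^2,\tag{10}$$
which settles $\operatorname{Im}\nu>0$. It remains to treat the rectangle
$$Z_0=\{|\operatorname{Re}\nu-\nu_n|\le\tfrac12,\ |\operatorname{Im}\nu|\le\tfrac18\}.$$
There $\|R(\nu)\|\le2$, and
$$(1-P)v=R(\nu)\big(f-\delta1_\Omega v-\tau\chi P\chi v\big).$$
The last two terms in the bracket have disjoint supports. Together with the bound on $\|Pv\|$, this gives
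$$\|v\|\le2\|f\|+\big[(2+4|\delta|^2)a^2+3a'^2\big]^{1/2}.\tag{11}$$
From (10) and $\|\chi v\|^2=\|v\|^2-a^2$ we obtain
$$5a^2+4a'^2\le\|v\|^2+8\|f\|\|v\|\le(\|v\|+4\|f\|)^2 .$$
Since $2+4|\delta|^2\le73/16$ on $Z_0$, the square root in (11) is at most $0.96(\|v\|+4\|f\|)$. Hence $\|v\|\le150\|f\|$.

For real $\nu$ we have $|\delta|^2\le\frac12$ and $a^2+a'^2\le2\|f\|\|v\|$. Then (11) gives $\|v\|\le2\|f\|+(8\|f\|\|v\|)^{1/2}$, that is, $\|v\|\le(2+\sqrt2)^2\|f\|$.

The adjoint of $M$ has the complex conjugate parameters and obeys the same estimates. Thus $M$ is invertible on $Z$, and in case (A)
$$\|M(\nu)^{-1}\|\le150\ \text{ on }Z_0,\qquad \|M(\nu)^{-1}\|\le12\ \text{ on }Z_0\cap\mathbb R .\tag{12}$$

*Step 3: conclusion.* For $(r,\ell)=0$ the system (9) forces $v=0$. Then $w=\psi$ is an arbitrary solution of $(H_\Omega-\nu)\psi=0$, which proves statement 2. Off the spectrum, (9) is uniquely solvable for all data, which proves statement 1. Its solution is built from holomorphic operators and a single factor $(H_\Omega-\nu)^{-1}$, which proves statement 3.

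Holomorphy of $Q$ is inherited from $R$. Finally, the compactness facts of section 1.2 give
$$Q(\nu)=\Lambda(\nu)+W(\nu),\qquad W(\nu)\text{ compact}.\tag{13}$$
Here $\Lambda$ is the identity on $\mathcal U$. On $\mathcal L$ it equals $H-\nu+\tau$ for the interior problem, where $\chi=1-1_{\mathcal D}$, and $H-\nu$ for the exterior problem. It is invertible near $Z$, so $Q$ is Fredholm of index zero. ∎

## 3. The boundary integral operators

Equation (5) appears to contain an area integral, and (4) two normal derivatives of a Green function. We show that only boundary integrals are needed and that none is hypersingular.

### 3.1 The boundary row

Let $S_\mu$ and $K_\mu$ be the operators on $\Gamma$ with kernels $G_\mu(x,y)$ and $\mathbf n_y\cdot(\nabla_y+iA(y))G_\mu(x,y)$. The jump relations give
$$\gamma'G_\mu T(f,g)=S_\mu g-(K_\mu+\tfrac12)f .$$
Thus $Q_0=S_\mu$ for Dirichlet conditions and $Q_0=S_\mu\beta-K_\mu-\frac12$ for Robin conditions. Equation (4) becomes
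$$Q_0r=Q_0u-S_\mu\,\partial\Delta+(K_\mu+\tfrac12)\gamma\Delta,\qquad \Delta=(R(\nu)-G_\mu)TJu+\varphi .$$
The leading singularities of $R(\nu)$ and $G_\mu$ cancel. The kernel of their difference has a singularity of type $|x-y|^2\log|x-y|$ (appendix A), so its second derivatives are logarithmic.

For a $C^2$ boundary the kernel of $K_\mu$ is bounded, and every kernel is at most logarithmic. For a Lipschitz boundary $K_\mu$ is the usual principal value. A finite part integral never occurs.

### 3.2 The Landau row

Let $\phi_{jm}$, $m\ge0$, be the orthonormal basis of level $j$ given in appendix A. For a level contained in $P$, set
$$Y_j=R(\nu_j)R(\nu)TJu=\frac{R(\nu)-R(\nu_j)}{\nu-\nu_j}\,TJu ,$$
where the quotient is a derivative at $\nu=\nu_j$. Its kernel again has a singularity of type $|x-y|^2\log|x-y|$. By (1),
$$(H-\nu_j)\chi Y_j=\chi R(\nu)TJu-T\mathsf CY_j ,$$
and $P_j$ annihilates the left side. Hence
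$$\langle\ell,\phi_{jm}\rangle=(\nu_j-\nu)\langle\varphi,\phi_{jm}\rangle+\langle T(\tau\mathsf CY_j-Ju),\phi_{jm}\rangle+\tau\langle\chi\varphi,\phi_{jm}\rangle .$$
The middle term is a boundary integral. The last requires the energy-independent integrals of $f=\phi_{j'm'}\overline{\phi_{jm}}$ over $\mathcal D$. With the outer normal $\mathbf n_{\mathcal D}$, the divergence theorem gives
$$\int_{\mathcal D}f\,dx=\int_\Gamma(x\cdot\mathbf n_{\mathcal D})\int_0^1f(tx)\,t\,dt\,ds .$$
The inner integral involves only a Gaussian and a polynomial.

### 3.3 The norm

We measure both unknowns and residuals by
$$\|X\|_*^2=\|\hat u\|^2+\|\varphi\|^2 .$$
This too is computed on the boundary, since
$$\|\hat u\|^2=\Big\langle\frac{G_\mu-G_{\bar\mu}}{\mu-\bar\mu}TJu,\,TJu\Big\rangle .$$
Likewise $\|w\|^2=\|\varphi\|^2+\langle\partial_\nu R(\nu)TJu,TJu\rangle$ for real $\nu$.

## 4. Solving the integral equation

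From now on we use choice (A) and energies in $Z_0$.

We rely on the theorem of Gohberg and Sigal [16]. Let a holomorphic Fredholm family $Q$ be invertible on a simple closed contour. Then
$$\frac1{2\pi i}\operatorname{tr}\oint Q(\nu)^{-1}\partial_\nu Q(\nu)\,d\nu\tag{14}$$
is the total multiplicity of the enclosed zeros. A zero at which $Q^{-1}$ has a simple pole contributes $\dim\ker Q$. The number (14) is constant under continuous deformations of the family that preserve invertibility on the contour.

By Theorem 2, (14) is exactly the number of enclosed eigenvalues of the billiard, with multiplicity. For the interior problem the contour may surround or cross the Landau level, provided it avoids the eigenvalues. This gives an exact test for the completeness of a list of eigenvalues.

The search over energies can also be replaced by a single algebraic problem, as in the expanded boundary integral method [17]. With $R_n=R(\nu_n)$,
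$$R(\nu)=\sum_{k\ge0}(\nu-\nu_n)^kR_n^{k+1}.$$
Let $Q_p$, $p\ge1$, be obtained by cutting off this series after $k=p$ in (3), and inserting the resulting $w$ in (4) and (5). It is an operator polynomial of degree $p$. Its coefficients, like $Q_0$, are assembled once per window at fixed field. We claim that
$$\|(Q-Q_p)X\|_*\le6\,(0.52)^p\,\|X\|_*\qquad(\nu\in Z_0).\tag{15}$$

Indeed, the omitted part of $w$ is $G_\mu g$ with
$$g=\sum_{k>p}(\nu-\nu_n)^k(H-\mu)^2R_n^{k+1}\hat u .$$
We have $\|R_n\|\le1$, $\|(H-\mu)R_n\|^2\le\frac54$ and $|\nu-\nu_n|<0.52$. Therefore $\|g\|\le1.4\,(0.52)^p\|\hat u\|$. By (2), $\hat r$ changes by at most $4\|g\|$, and $\ell$ changes by at most $\|g\|$. This proves (15).

Few Landau amplitudes are needed. By section 3, the functions $\phi_{nm}$ enter $W$ only through their values near $\overline{\mathcal D}$. Appendix A shows that
$$|\phi_{nm}(x)|^2\le\frac{2^{-(m-n)}}{4\pi}\qquad\text{if}\quad m-n\ge\max\big(n,\ \tfrac{11}2|x|^2\big).\tag{16}$$
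In the semiclassical limit at fixed cyclotron radius, both $n$ and $|x|^2$ are $O(b^{-2})$ on $\mathcal D$. The number of relevant amplitudes thus has the same order as the number of wavelengths along $\Gamma$.

## 5. Numerical analysis

### 5.1 Conditioning

In [1] eigenvalues are located by minima of the smallest singular value, and near-degeneracies by watching the next ones. For the bordered operator this practice can be justified quantitatively. Define
$$s_k(\nu)=\inf_{\dim E=k}\ \sup_{0\ne X\in E}\frac{\|Q(\nu)X\|_*}{\|X\|_*},\qquad d_k(\nu)=\inf_{\dim E=k}\ \sup_{0\ne\psi\in E}\frac{\|(H_\Omega-\nu)\psi\|}{\|\psi\|}.$$
By the min–max principle, $d_k$ is the distance from $\nu$ to the $k$-th nearest eigenvalue. In the exterior, a Landau level counts infinitely often.

**Theorem 3.** *There are absolute constants $c_1,c_2>0$ such that, for every field, level $n$, domain and boundary condition, every $\nu\in Z_0$ and every $k$,*
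$$\|Q(\nu)X\|_*\le c_2\|X\|_*,\qquad c_1\min(1,d_k)\le s_k\le c_2\min(1,d_k).\tag{17}$$
*If $\nu$ is real and $\epsilon=\|Q(\nu)X\|_*<\|w\|/20$, then*
$$\operatorname{dist}(\nu,\operatorname{spec}H_\Omega)\le\frac{25\,\epsilon}{\|w\|-20\,\epsilon}.\tag{18}$$

To prove this, write $\lesssim$ for inequalities with absolute constants. The operators $G_\mu$, $(H_\Omega-\mu)^{-1}$, $R(\nu)$ and $V$ all have norm at most $2$.

*Boundedness.* We have
$$w=(1-P+\delta R)\hat u+\varphi,\qquad PTJu=(\nu_n-\mu)P\hat u .$$
Thus $w$, $\ell$ and $F$ are bounded by a multiple of $\|X\|_*$. The same holds for $\hat r=\hat u+G_\mu1_\Omega F-\psi$. This is the first inequality in (17).

*Lower bound.* Put $\epsilon=\|QX\|_*$, so that $\|h\|\lesssim\epsilon$. Equations (8), (9) and (12) give
$$\|v\|+\|w-\psi\|+\|(H_\Omega-\nu)\psi\|\lesssim\epsilon .$$
From $\varphi=Pw$ and (7),
$$\|X\|_*\lesssim\|w\|+\epsilon\lesssim\|\psi\|+\epsilon .$$
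Suppose that $\epsilon\le s\|X\|_*$ on a $k$-dimensional space, with $s$ below a suitable absolute constant. On that space $\|X\|_*\lesssim\|\psi\|$. The linear map $X\mapsto\psi$ is therefore injective, and $\|(H_\Omega-\nu)\psi\|\lesssim s\|\psi\|$. Hence $d_k\lesssim s$, which proves the lower bound.

*Upper bound.* For $\psi_0\in\operatorname{dom}H_\Omega$, put $f=(H_\Omega-\nu)\psi_0$ and $X=(u_{\psi_0},P\psi_0)$. Then (1), (3) and (5) give
$$w=\psi_0-Rf,\qquad \ell=Pf-\tau P\chi Rf .$$
It follows that $F=(H_\Omega-\mu)\psi_0+g$, where $g=\ell-VRf-f$ and $\|g\|\lesssim\|f\|$. Thus $\psi-\psi_0=(H_\Omega-\mu)^{-1}1_\Omega g$ and $r=-u_{\psi-\psi_0}$. By (2), $\|\hat r\|\le4\|g\|$, and so $\|QX\|_*\lesssim\|f\|$.

If $\|f\|\le\frac14\|\psi_0\|$, then also $\|\psi_0\|\le2\|w\|\lesssim\|X\|_*$. The map $\psi_0\mapsto X$ then preserves the dimension of a trial space, so $s_k\lesssim d_k$ for $d_k<\frac14$. For larger $d_k$ the upper bound follows from boundedness.

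*The inclusion bound.* For real $\nu$ we have $\|V\|<1.21$, so $\|h\|\le1.57\epsilon$. By (12), $\|v\|\le19\epsilon$. Equations (8) and (9) now give
$$\|\psi\|\ge\|w\|-20\epsilon,\qquad \|(H_\Omega-\nu)\psi\|\le25\epsilon .$$
The spectral theorem yields (18). ∎

In this norm the operator is ill-conditioned only near the true spectrum. Bulk states of the complementary domain play no role.

### 5.2 Convergence and accuracy

**Corollary 4.** *For the interior problem, let $\eta=6(0.52)^p/c_1<1$. Every zero of $Q_p$ in $Z_0$ lies within $\eta$ of an eigenvalue. A simple closed contour in $Z_0$ that stays farther than $\eta$ from the spectrum encloses equally many zeros of $Q_p$ and eigenvalues, counted with multiplicity.*

Indeed, $Q-Q_p$ is compact, so the operators $Q+\theta(Q_p-Q)$, $0\le\theta\le1$, are Fredholm of index zero. By (15) and (17) they are injective wherever $d_1>\eta$, and hence invertible there. The invariance of (14) completes the proof. ∎

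The degree needed for a given accuracy is therefore independent of the field and the shape, although the number of eigenvalues in the window grows like $b^{-2}$.

Finally, let $\Pi$ run through finite-rank orthogonal projections which act separately on $\mathcal U$ and $\mathcal L$ and converge strongly to the identity. Fourier modes on $\Gamma$ together with finitely many $\phi_{nm}$ are an example. By (13), the zeros of the matrix $\Pi Q\Pi$ are those of $\Lambda+\Pi W\Pi$.

Since $W$ is compact, $\|W-\Pi W\Pi\|\to0$ locally uniformly in $\nu$. By (14), the matrix zeros converge to the eigenvalues, with the correct multiplicities, and to nothing else. Since the poles of $Q^{-1}$ are simple, the error at a given eigenvalue is $O(\|W-\Pi W\Pi\|)$. For the exterior problem these statements hold away from the Landau level.

## Conclusions

The combined equation displaces the spurious solutions of the interior problem off the real axis, but they still accumulate at every Landau level. Bordering with one damped Landau level clears them from a strip of universal width. With more levels it clears any prescribed left half-plane. The resulting operator counts eigenvalues exactly, needs no finite part integrals, and is conditioned by the physical spectrum alone.

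The absolute constants refer to the exact operator in the norm $\|\cdot\|_*$. We have not analysed quadrature errors or the discretization of $Q_0^{-1}$, and the Galerkin statement is for fixed $b$. Theorem 3 applies at each point of a scan at fixed cyclotron radius, whereas the polynomial of Corollary 4 belongs to a fixed field.

## Appendix A. The free Green function and the Landau functions

Put $z=|x-y|^2/4$, $a=\frac12-\nu$ and $\Phi=e^{-i(x_1y_2-x_2y_1)/4}$. The kernels are [1,18]
$$G_\nu(x,y)=\frac{\Phi}{4\pi}e^{-z/2}\,\Gamma(a)U(a,1,z),\qquad P_j(x,y)=\frac{\Phi}{4\pi}e^{-z/2}L_j(z).$$
By [19, 13.1.6],
$$\Gamma(a)U(a,1,z)=-\sum_{k\ge0}\frac{(a)_k\,z^k}{(k!)^2}\big[\log z+\Psi(a+k)-2\Psi(1+k)\big],$$
where $\Psi$ is the digamma function. The coefficient of $z^0\log z$ does not depend on $\nu$, and subtracting the smooth kernels $P_j/(\nu_j-\nu)$ does not change it. Hence $R(\nu)-G_\mu$, and the divided differences of $R$, have kernels of the form
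$$\Phi\,\big(e_1(z)\,z\log z+e_2(z)\big)$$
with $e_1$ and $e_2$ entire.

With $z=|x|^2/4$ and polar angle $\vartheta$, the Landau functions are
$$\phi_{nm}=\Big(\frac{n!}{4\pi\,m!}\Big)^{1/2}z^{(m-n)/2}e^{-z/2}L_n^{(m-n)}(z)\,e^{i(m-n)\vartheta}.$$
For $\kappa=m-n\ge0$ one has $|L_n^{(\kappa)}(z)|\le\binom mn e^{z/2}$ [19, 22.14.13]. If $\kappa\ge n$, then $\binom mn\le4^\kappa$, and so
$$4\pi|\phi_{nm}|^2\le\binom mn\frac{z^\kappa}{\kappa!}\le\Big(\frac{4ez}{\kappa}\Big)^{\kappa}.$$
For $\kappa\ge22z$ this gives (16).

## Appendix B. Proof of Proposition 1

Let $H_\alpha$ be the exterior operator with boundary condition $(\partial'+i\alpha\gamma')v=0$. Green's formula gives
$$\operatorname{Im}\langle H_\alpha v,v\rangle=-\alpha\int_\Gamma|v|^2ds .\tag{B.1}$$
An eigenfunction with a real eigenvalue would have zero Cauchy data. Extended by zero, it would be an eigenfunction of $H$ vanishing on $\mathcal D$, which analyticity forbids. So all eigenvalues of $H_\alpha$ are non-real.

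Each of them is a zero of $Q_{\rm c}$. To see this, complete the eigenfunction by an interior solution at the same energy, chosen so that the jump has the form $Ju$. The resulting function is $G_\nu TJu$. Thus $u\neq0$ and $Q_{\rm c}u=0$.

It remains to show that the eigenvalues accumulate at $\nu_n$. Let $\tilde H$ be the direct sum of the interior Dirichlet operator and $H_\alpha$. By (1),
$$(\tilde H-\zeta)^{-1}-G_\zeta=G_\zeta T\,(\mathsf C-\mathsf C')(\tilde H-\zeta)^{-1}.\tag{B.2}$$
By elliptic regularity, $(\mathsf C-\mathsf C')(\tilde H-\zeta)^{-1}$ and $\mathsf CG_{\bar\zeta}$ map $L^2$ into $H^{3/2}(\Gamma)\times H^{1/2}(\Gamma)$. On a curve, the embedding of this space into $\mathcal C$ is Hilbert–Schmidt. By duality $G_\zeta T$ is Hilbert–Schmidt as well, so (B.2) is of trace class. In particular, the spectrum of $\tilde H$ is discrete off the Landau levels.

Suppose that no accumulation occurs at $\nu_n$, and let $\tilde E$ be the Riesz projection of $\tilde H$ at this point. Integrate (B.2) around a small circle with the weights $1$ and $\zeta-\nu_n$. This shows that $\tilde E-P_n$ and $(\tilde H-\nu_n)\tilde E$ are of trace class. The interior part of $\tilde E$ has finite rank, so its exterior part $E$ has infinite rank.

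On $\operatorname{ran}E$, the operator $H_\alpha-\nu_n$ is of trace class and has spectrum $\{0\}$. By Lidskii's theorem [20], which equates the trace with the sum of the eigenvalues, its trace is zero. Summing (B.1) over an orthonormal basis of $\operatorname{ran}E$ shows that every $v\in\operatorname{ran}E$ vanishes on $\Gamma$.

The restricted operator is therefore self-adjoint with spectrum $\{0\}$, so it is zero. This makes $\nu_n$ a real eigenvalue of $H_\alpha$, a contradiction. ∎
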